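\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{hyp}[theorem]{Hypothesis}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\gamma}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\LL}{\mathcal L}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\av}{av}
\DeclareMathOperator{\gr}{gr}
\let\leq=\leqslant
\let\geq=\geqslant
\numberwithin{equation}{section}

\begin{document}
\title[Almost Engel groups]{Almost Engel groups: sinks of finite rank and a sharp bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An Engel sink of an element $g$ of a group $G$ is a set containing, for each $x\in G$, all but finitely many of the commutators $[x,g,\dots ,g]$. We prove that if every element of a compact group $G$ has an Engel sink generating a subgroup of finite rank, then $G$ has a normal subgroup $N$ of finite rank such that $G/N$ is locally nilpotent. If $G$ is profinite and these subgroups are procyclic, then $N$ can be chosen procyclic, as conjectured by Acciarri and Shumyatsky. For a finite non-nilpotent group in which these subgroups have order at most $m$, we obtain the sharp bound $|\g_\infty(G)|\leq m^2/3$.
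\end{abstract}
\maketitle

\section{Introduction}

Write $[x,{}_ng]$ for the left-normed commutator $[x,g,\dots ,g]$ with $n$ entries $g$. A group is an Engel group if for any two elements $x,g$ some $[x,{}_ng]$ is trivial. By the theorem of Wilson and Zelmanov \cite{WZ}, a profinite Engel group is locally nilpotent. Khukhro and Shumyatsky \cite{KS16} measured the failure of the Engel condition by the subgroups
$$
E_n(g)=\langle [x,{}_ng]\mid x\in G\rangle ,\qquad E(g)=\bigcap_nE_n(g).
$$
They proved that a profinite group in which every $g$ has a finite $E_n(g)$ is finite-by-(locally nilpotent). We replace finite order by finite rank, allow $n$ to depend on $x$ as well as on $g$, and admit all compact (Hausdorff) groups.

An \emph{Engel sink} of $g\in G$ is a set that contains, for every $x\in G$, the commutators $[x,{}_ng]$ for all $n\geq n(x,g)$. For example, each $E_n(g)$ is a sink. The \emph{rank} $\rk G$ of a compact group is the least $r$ such that every closed subgroup is topologically generated by $r$ elements.

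\begin{theorem}\label{t-rank}
Suppose that every element of a compact group $G$ has an Engel sink generating a subgroup of finite rank. Then $G$ has a closed normal subgroup $N$ of finite rank such that $G/N$ is locally nilpotent.
\end{theorem}

No common bound on the ranks is assumed. The converse is also true, since $N$ is a sink of every element. It would not be enough to require the sinks to lie in finitely generated subgroups: the $2$-generator pro-$p$ group $\F_p[[t]]\rtimes\langle 1+t\rangle$ is not nilpotent and has no nontrivial normal subgroups of finite rank.

In the case of rank $1$ we confirm Conjecture~1.1 of Acciarri and Shumyatsky \cite{AS}.

\begin{theorem}\label{t-cyc}
Suppose that every element of a profinite group $G$ has an Engel sink generating a procyclic subgroup. Then $G$ has a normal procyclic subgroup $N$ such that $G/N$ is locally nilpotent.
\end{theorem}

For a finite group, it was shown in \cite{KS16} that the order of the nilpotent residual $\g_\infty(G)=\bigcap_i\g_i(G)$ is bounded by some function of $\max_g|E(g)|$. We obtain a bound that is attained for infinitely many values of this maximum.

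\begin{theorem}\label{t-fin}
Suppose that $G$ is a finite non-nilpotent group such that $|E(g)|\leq m$ for all $g\in G$. Then $|\g_\infty(G)|\leq m^2/3$.
\end{theorem}

This gives the following sharp form of the main theorem of \cite{KS16}.

\begin{corollary}\label{c-prof}
Suppose that $G$ is a profinite group such that for every $g\in G$ some $E_n(g)$ is finite. Then the orders $|E(g)|$ have a maximum $m$. Either $G$ is locally nilpotent, or it has a normal subgroup of order at most $m^2/3$ with locally nilpotent quotient.
\end{corollary}

Khukhro and Shumyatsky extended their theorem to compact groups with finite sinks \cite{KS18}, and later with countable sinks \cite{KS21}. The groups covered by those results are finite-by-(locally nilpotent). They form a proper subclass of the class characterized by Theorem~\ref{t-rank}, which also contains, for instance, all compact $p$-adic analytic groups. For sinks of bounded rank in finite groups, the same authors \cite{KSr} bounded the rank of $\g_\infty(G)$. We use that result, but it says nothing about pronilpotent groups, where the main difficulty lies. Theorem~\ref{t-cyc} was proved in \cite{AS} for finite groups and for soluble pro-$p$ groups. Recently $|E(g)|$ was bounded in \cite{KS26} in terms of the size of the smallest sink of $g$. Our proofs rely on Zelmanov's theorems on Lie algebras and, through \cite{Gur,GM,GT,KSr,Luc}, on the classification of finite simple groups.

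Finite groups are treated in \S\,\ref{s-fin}, pro-$p$ groups in \S\,\ref{s-p}, pronilpotent groups in \S\,\ref{s-nil}, and the general case in \S\,\ref{s-gen}.

Subgroups of compact groups are closed, and generation is topological, unless the word ``abstract'' is used. Operators act on the right. The normalized Haar measure is denoted by $\mu$. By \emph{Fatou's lemma} we mean the following fact: if Borel sets $X_1,X_2,\dots$ have measure at least $\varepsilon>0$, then some element belongs to infinitely many of them.

\section{Finite groups}\label{s-fin}

In this section $G$ is finite. Then $E(g)=E_n(g)$ for large $n$. Hence $E(g)$ lies in every subgroup that is a sink of $g$, and its image in a quotient $G/N$ is $E(gN)$. We use the following results.

\begin{itemize}
\item (Guralnick and Tracey \cite[Theorem~1.4]{GT}) If $\alpha$ is an automorphism of a finite group $K=[K,\alpha]$, then for every $n$ the commutators $[x,{}_n\alpha]$, $x\in K$, generate $K$.
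\item (Wielandt \cite{Wie}; see also \cite[Ch.~4]{LS}) If $A,B$ are subnormal in $G$, then $\langle A,B\rangle$ is subnormal and $\g_\infty(\langle A,B\rangle)=\g_\infty(A)\g_\infty(B)$.
\item (Guralnick and Mar\'oti \cite[Theorem~1.1]{GM}) If $C\lhd G$ has no trivial composition factors on a finite-dimensional $G$-module $V$, then the average of $\dim C_V(g)$ over any coset of $C$ is at most $\frac12\dim V$.
\end{itemize}
Descending along a subnormal series and then along the lower central series, we also see that
\begin{equation}\label{e-sub}
\text{if $J$ is subnormal in $G$, $x\in J$ and $K=[K,x]$, then $K\leq\g_\infty(J)$.}
\end{equation}

\begin{lemma}\label{l-E}
Let $g,h\in G$.

{\rm (a)} The subgroup $H_g=E(g)\langle g\rangle$ is subnormal, and $\g_\infty(H_g)=E(g)=[E(g),g]$.

{\rm (b)} The product $E(g)E(h)$ is a subgroup containing $E(gh)$.

{\rm (c)} The rank of $E(gh)$ is bounded in terms of the ranks of $E(g)$ and $E(h)$.
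\end{lemma}

\begin{proof}
Put $K_0=G$ and $K_{i+1}=[K_i,g]$. Then $K_{i+1}\langle g\rangle\lhd K_i\langle g\rangle$, and the series stabilizes at a subgroup $K=[K,g]$. Clearly $E_n(g)\leq K_n$, while $K\leq E_n(g)$ by the Guralnick--Tracey theorem. Thus $K=E(g)$, and (a) follows.

For (b), apply Wielandt's theorem and \eqref{e-sub} to $J=\langle H_g,H_h\rangle$, which contains $gh$.

For (c), recall that for each $p$ a finite group $AB$ has a Sylow $p$-subgroup that is a product of Sylow $p$-subgroups of $A$ and $B$. The rank of a finite $p$-group that is a product of two subgroups is bounded in terms of their ranks only \cite{AK}. Finally, the rank of a finite group exceeds the maximum rank of its Sylow subgroups by at most $1$ \cite{Gur,Luc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-fin}]
We average $\log|E(g)|$ over a suitable coset $zC$. Averaging over chief factors was used in \cite{GM} for BFC-groups. Here the central factors inside $\g_\infty(G)$ must also be accounted for.

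If $G$ is insoluble, let $zC=C=G$. If $G$ is soluble, let $C$ be maximal among the centralizers of non-central chief factors. Then $G/C$ is nilpotent. Indeed, otherwise it has a non-central chief factor, which is centralized by the nontrivial Fitting subgroup of $G/C$. Let $zC$ be a nontrivial central element of $G/C$. In both cases, for every non-central abelian chief factor $V$,
\begin{equation}\label{e-alt}
\text{either } C_V(C)=1,\quad\text{or } C_V(g)=1\text{ for all }g\in zC .
\end{equation}
In the soluble case the second alternative holds for at least one $V$. Averages, denoted by $\av$, and probabilities refer to a uniformly distributed $g\in zC$.

Choose a normal series $1=N_0<\dots<N_s=\g_\infty(G)$ in which $M=N_i/N_{i-1}$ is minimal among the nontrivial normal subgroups of $G/N_{i-1}$ satisfying $[M,G]=M$. Then $|E(g)|$ is the product of the numbers $|E(gN_{i-1})\cap N_i/N_{i-1}|$. To estimate one of them, we pass to $G/N_{i-1}$, so that $M\lhd G$.

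Let $Z$ be the intersection of $M$ with the hypercentre. By minimality, every normal subgroup of $G$ properly contained in $M$ lies in $Z$. Hence $V=M/Z$ is a non-central chief factor. Also $Z\leq Z(M)$, because $\g_\infty(G)$ centralizes the hypercentre. By the Jordan--H\"older theorem, every non-central chief factor occurs in this way for some $i$. We claim that
\begin{equation}\label{e-av}
\av\log|E(g)\cap M|\geq\tfrac12\log|M|,
\end{equation}
and that $\frac12\log3$ can be added on the right if $V$ is non-abelian or satisfies the second alternative in \eqref{e-alt}. Summation over $i$ then gives $\log m\geq\frac12\log|\g_\infty(G)|+\frac12\log 3$, as required.

Suppose that $Y=Y_1\cdots Y_k$, where $Y_j\lhd Y$ and each $Y_j$ lies in $E(g)$ with probability at least $\rho$. Considering the factors $Y_1\cdots Y_j/Y_1\cdots Y_{j-1}$, we obtain
\begin{equation}\label{e-chain}
\av\log|E(g)\cap Y|\geq\rho\log|Y|.
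\end{equation}

First let $V$ be non-abelian, so that $zC=G$. Then $M=M'$ is a product of components $Y_j$ of $G$. A component either lies in the subnormal subgroup $H_g$ or centralizes it. Hence $Y_j\leq\g_\infty(H_g)=E(g)$ unless $g\in C_G(Y_j)$. So \eqref{e-chain} applies with $\rho=59/60$. As $|M|\geq60$, the claim follows.

Now let $V$ be an elementary abelian $p$-group. Then $M$ is nilpotent and coincides with its Sylow $p$-subgroup. The subgroup $Q=O^p(G)$ centralizes $Z$ but not $V$, so $M=[M,Q]\leq Q$. By Clifford's theorem, $V=[V,R]\times C_V(R)$ for every subnormal subgroup $R$ of $G$, and $R$ acts completely reducibly.

Put $R_g=O^p(H_g)$. For every $p'$-element $x\in H_g$ we have $[M,x]=[M,x,x]$, so $[M,R_g]\leq E(g)$ by \eqref{e-sub}. The $p$-group $H_g/R_g$ acts completely reducibly, and hence trivially, on $C_V(R_g)$. Therefore $C_V(R_g)\leq C_V(g)$, and the image of $E(g)\cap M$ in $V$ has order at least $|V:C_V(g)|$. By the Guralnick--Mar\'oti theorem and \eqref{e-alt}, the average of $\log|V:C_V(g)|$ is at least $\frac12\log|V|$. It equals $\log|V|$ in the second alternative of \eqref{e-alt}. Since $|V|\geq3$, it remains to prove that $\av\log|E(g)\cap Z|\geq\frac12\log|Z|$.

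Write $V=V_1\times\dots\times V_k$ with nontrivial irreducible $Q$-modules $V_j$. Let $\hat V_j$ be the inverse image of $V_j$ in $M$, and put $M_j=[\hat V_j,Q]$ and $Y_j=M_j\cap Z$. Then $M=M_1\cdots M_k$, so that $|M:Y_1\cdots Y_k|\leq|V|$. Hence $Z=Y_1\cdots Y_k$. By \eqref{e-alt}, the probability that $g$ centralizes $V_j$ is at most $1/2$. In view of \eqref{e-chain}, it suffices to show that $Y_j\leq E(g)$ whenever $g$ does not centralize $V_j$.

Fix such a $g$. The subgroup $Z_0=E(g)\cap Z$ is central in $Q$. Call a subnormal subgroup $R$ of $Q$ \emph{small} if $[M,R]\cap Z\leq Z_0$. Thus $R_g$ is small, and $Q$-conjugates of small subgroups are small.

If small subgroups $A,B$ normalize each other, then $AB$ is small. To see this, work modulo $Z_0$. The inverse image of $C_V(A)$ is then centralized by $A$. So $M=[M,A]\times C_M(A)$, with $B$-invariant factors and $Z\leq C_M(A)$. Consequently $[M,AB]\cap Z\leq[C_M(A),B]\cap Z=1$.

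Let $R$ be a maximal small subgroup containing $R_g$. If $R$ were not normal in $Q$, there would be subnormal subgroups $R\lhd R_1\lhd R_2$ of $Q$ and $x\in R_2$ with $R^x\ne R$. Then $RR^x$ would be a larger small subgroup. So $R\lhd Q$. Since $R_g$ does not centralize $V_j$, we have $[V_j,R]=V_j$, that is, $\hat V_j=[\hat V_j,R]Z$. Hence $M_j\leq[\hat V_j,R]$ and $Y_j\leq[M,R]\cap Z\leq E(g)$.
\end{proof}

\begin{remark}
Let $A$ be elementary abelian of order $2^k$. Let $V$ be the sum of the $2^k-1$ nontrivial one-dimensional $\F_3A$-modules, and $G=V\rtimes A$. For $g\notin V$ the subgroup $E(g)=[V,g]$ has order $m=3^{2^{k-1}}$, and $|\g_\infty(G)|=|V|=m^2/3$.
\end{remark}

\section{Pro-$p$ groups}\label{s-p}

The hypothesis of Theorem~\ref{t-rank} can be put in the following form.

\begin{hyp}\label{hyp}
For every $g\in G$ there is a $g$-invariant subgroup $S(g)$ of finite rank such that for each $x\in G$ some commutator $[x,{}_ng]$ lies in $S(g)$.
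\end{hyp}

Indeed, given a sink of $g$, consider those of its elements $s$ for which all $[s,{}_ng]$ are in the sink. They form a sink, and they generate a $g$-invariant subgroup because $s^g=s[s,g]$. Hypothesis~\ref{hyp} passes to subgroups and quotients. We speak of the \emph{procyclic case} when all the $S(g)$ are procyclic.

We begin with finitely generated groups. The linearization below follows Wilson and Zelmanov \cite{WZ}, and the use of the sections $M/\Phi(M)$ is suggested by Shalev's work \cite{Sha}. We need Zelmanov's theorem \cite{Z17}: a Lie algebra is nilpotent if it satisfies a polynomial identity and is generated by finitely many elements all commutators in which are ad-nilpotent.

\begin{proposition}\label{p-fg}
A finitely generated pro-$p$ group $G$ satisfying Hypothesis~\ref{hyp} has finite rank.
\end{proposition}

\begin{proof}
Let $\Gamma$ be the abstract subgroup generated by a finite set of generators of $G$. It acts on the $\F_p$-spaces $V=M/\Phi(M)$, where $M$ ranges over the open normal subgroups of $G$. Let $A$ be the image of $\F_p\Gamma$ in the product of their endomorphism algebras, and $\Delta$ the image of the augmentation ideal. For $b,g\in\Gamma$ put
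$$
\theta_n(b,g)=(g-[b,g])(g-[b,{}_2g])\cdots(g-[b,{}_ng])\in\Delta .
$$
Suppose that, for an open normal subgroup $N$,
\begin{equation}\label{e-coset}
\rk\langle[x,{}_ng]\mid x\in bN\rangle\leq r.
\end{equation}
For $v\in M$ we have $[bv,g]=[b,g]\,(v^{-1})^{[b,g]}v^g$. By induction, the image of $[b,{}_ng]^{-1}[bv,{}_ng]$ in $V$ is $v\theta_n(b,g)$. Taking $v\in M\cap N$, we see that $\dim V\theta_n(b,g)\leq s=r+\log_p|G:N|$. Since $\theta_n(b,g)$ is nilpotent on $V$,
\begin{equation}\label{e-theta}
\theta_n(b,g)^{s+1}=0\quad\text{in }A.
\end{equation}

By Baire's theorem, every $g\in G$ satisfies \eqref{e-coset} for some $n,r,N$ and $b\in\Gamma$. There are countably many choices of $(n,r,bN)$, and each defines a closed set of elements $g$. By Baire's theorem again, one of these sets contains a coset $aU$, where $U$ is open and normal and $a\in\Gamma$.

Let $L$ be the Lie subalgebra of $\gr A=\bigoplus_i\Delta^i/\Delta^{i+1}$ generated by the classes of $x-1$, where $x$ runs over the generators of $\Gamma$. A Lie commutator of weight $j$ in these classes is the class $\bar u$ of $u-1\in\Delta^j$, where $u$ is the corresponding group commutator. Since $\theta_n(b,u)\equiv(u-1)^n\pmod{\Delta^{jn+1}}$, equation \eqref{e-theta} shows that $\bar u$ is nilpotent in $\gr A$. In particular, it is ad-nilpotent.

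Now take the data $n,s,b$ belonging to $aU$, and put $k=n(s+1)$. Choose $c$ with $\g_c(G)\leq U$, and let $u_1,\dots,u_k$ be commutators of weights at least $c$ in the generators. Then
$$
\sum_{I\subseteq\{1,\dots,k\}}(-1)^{k-|I|}\,\theta_n\Big(b,\ a\prod_{i\in I}u_i\Big)^{s+1}=0 .
$$
Expand the left side as a formal series in $a-1$, $b-1$ and $\eta_i=u_i-1$. Only monomials involving all the $\eta_i$ survive, and the part of lowest degree is $\sum_\sigma\eta_{\sigma(1)}\cdots\eta_{\sigma(k)}$. Thus $\sum_{\sigma}\bar u_{\sigma(1)}\cdots\bar u_{\sigma(k)}=0$ in $\gr A$. By linearity, all symmetrized products of $k$ or more elements of $\g_c(L)$ vanish. Expanding the commutators, we obtain
$$
\sum_{\sigma}[x,y_{\sigma(1)},\dots,y_{\sigma(2k-1)}]=0\qquad(x\in L,\ y_i\in\g_c(L)).
$$
So $L$ satisfies a polynomial identity, and is nilpotent by Zelmanov's theorem.

Thus $L$ has a finite basis of elements that are nilpotent in $\gr A$. The ordered monomials in this basis span $\gr A$, which is therefore finite-dimensional. Hence $\Delta^t=\Delta^{t+1}$ for some $t$, and $\Delta^t$ annihilates every $V$.

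Apply this to the terms $M=D_j=\prod_{ip^l\geq j}\g_i(G)^{p^l}$ of the Zassenhaus series. We get $\g_{j+t}(G)\leq\Phi(D_j)\leq D_{2j}$. If $j>t$ and $p\nmid j+t$, then $D_{j+t}=\g_{j+t}(G)D_{j+t+1}=D_{j+t+1}$. A finitely generated pro-$p$ group in which two consecutive terms of this series coincide has finite rank \cite[Theorem~11.4]{DDMS}.
\end{proof}

We use the standard Lie theory of pro-$p$ groups $H$ of finite rank \cite{DDMS}. The Lie algebra $\LL(H)$ over $\Q_p$ has dimension at most $\rk H$. The map $\log$ identifies an open normal uniform subgroup with a lattice in $\LL(H)$. On this lattice multiplication is given by the Campbell--Hausdorff formula, that is, by power series with coefficients in $\Z_p$ tending to zero. The logarithm extends to $H$ by $\log x=p^{-k}\log x^{p^k}$. Every subalgebra is the Lie algebra of a subgroup, which is unique up to commensurability.

For $h\in H$ let $\LL(H)=\LL_0(h)\oplus\LL_1(h)$ be the Fitting decomposition for $\Ad h-1$, this operator being nilpotent on $\LL_0(h)$ and invertible on $\LL_1(h)$. Put $d_H(h)=\dim\LL_1(h)$. This is the number of eigenvalues of $\Ad h$ different from $1$. Let $W(H)$ be the direct sum of the composition factors of the $H$-module $\LL(H)$.

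\begin{lemma}\label{l-lin}
Let $H$ be a pro-$p$ group of finite rank, and $W=W(H)$.

{\rm (a)} If $d_H\leq r$ on a coset $aU$ of an open normal subgroup, then $\dim[W,a]\leq r$.

{\rm (b)} If $d_H\leq r$ on $H$, then $\dim[W,H]\leq2r$.
\end{lemma}

\begin{proof}
Extend scalars along an embedding of $\Q_p$ in $\mathbb C$. The Zariski closure $\mathbf H$ of the image of $H$ in $GL(W)$ is reductive, so it has a Zariski dense compact subgroup $K$. Having at most $r$ eigenvalues different from $1$ is a Zariski closed condition. In (a) it therefore holds on the component $a\mathbf H^0$. The elements $y\in K\cap a\mathbf H^0$ are diagonalizable, so they satisfy $\dim[W,y]\leq r$. This condition is also closed, and these elements are dense in $a\mathbf H^0$. This proves (a).

In (b), the trace of each element of $K$ on $[W,H]$ has real part at least $\dim[W,H]-2r$, while the integral of this trace over $K$ is zero.
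\end{proof}

In the rest of this section $G$ is a pro-$p$ group satisfying Hypothesis~\ref{hyp}. Its finitely generated subgroups have finite rank by Proposition~\ref{p-fg}.

\begin{lemma}\label{l-unif}
There is a number $R$ such that $d_H(h)\leq R$ for all finitely generated $H\leq G$ and all $h\in H$. In the procyclic case one can take $R=1$.
\end{lemma}

\begin{proof}
For a finite set $X\subseteq G$, define $B(X,r)$ as the set of $g\in G$ with the following property. For every finite set $\Omega$ of group words $w(g)$ in $g$ and the elements of $X$, there is $n$ such that
\begin{equation}\label{e-B}
\rk\big\langle[w(g)^{p^i},{}_ng]\mid w\in\Omega,\ i\geq n\big\rangle\leq r.
\end{equation}
For fixed $\Omega$ and $n$, condition \eqref{e-B} can be checked in finite quotients, so it defines a closed set. Hence $B(X,r)$ is a Borel set. With $H=\langle X,g\rangle$, we first prove that
\begin{equation}\label{e-sand}
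\rk S(g)\leq r\ \Longrightarrow\ g\in B(X,r)\ \Longrightarrow\ d_H(g)\leq r.
\end{equation}

Let $x\in H$, and let $z=x^{p^k}$ lie in an open normal uniform subgroup of $H$. The function $f_n(t)=\log[z^t,{}_ng]$ is given by a power series convergent on all of $\Z_p$, with
$$
f_n(0)=0,\qquad f_n'(0)=(\log z)(\Ad g-1)^n.
$$
Put $S=S(g)\cap H$. Since $\Z_p$ is uncountable, there is $n$ such that $f_n(t)\in\LL(S)$ for infinitely many $t$. By Strassmann's theorem this then holds for all $t$. Hence $[z^t,{}_ng]\in S$ for all sufficiently small $t$. Since $S$ is $g$-invariant, $n$ may be increased, and the first implication follows.

For the second, choose $\Omega$ so that the elements $\log w(g)$ span $\LL(H)$. The formula for $f_n'(0)$ shows that $\LL(H)(\Ad g-1)^n$ lies in the Lie algebra of the subgroup in \eqref{e-B}. This proves \eqref{e-sand}, and with it the procyclic case.

There is $r$ such that $\mu(B(X,r))>1/2$ for all $X$. Otherwise we could choose sets $X_r$ with $\mu(B(X_r,r))\leq1/2$ for all $r$. By Fatou's lemma some $g$ would lie outside infinitely many of the $B(X_r,r)$, contrary to \eqref{e-sand}.

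Fix this $r$, a finite set $X$, and $h\in\langle X\rangle$. Put $B=B(X,r)$; then $B\cap Bh^{-1}$ has positive measure. Let $F$ be the free pro-$p$ group on $X$ and one more letter $y$. For $w\in\Phi(F)$, the substitution $y\mapsto yw$ fixing $X$ is an automorphism of $F$. Therefore $g\mapsto g\,w(g)$ permutes every finite quotient of $G$, and so preserves $\mu$. For fixed $g$, the map $w\mapsto w(g)$ is an epimorphism of $\Phi(F)$ onto $\Phi(\langle X,g\rangle)$. By Fubini's theorem there is $g$ such that, for $H=\langle X,g\rangle$, the elements $u\in\Phi(H)$ with $gu\in B$ and $guh\in B$ form a set of positive measure in $\Phi(H)$.

For all these $u$ we have $\langle X,gu\rangle=\langle X,guh\rangle=H$. By \eqref{e-sand}, the set
$$
\{a\in H\mid d_H(a)\leq r,\ d_H(ah)\leq r\}
$$
has positive measure in $H$. It is the zero set of finitely many analytic functions. The zeros of a nonzero convergent power series form a null set, so our set contains a coset $aU$ of an open normal subgroup of $H$. By Lemma~\ref{l-lin}(a), both $a-1$ and $ah-1$ have rank at most $r$ on $W(H)$. Hence $h-1$ has rank at most $2r$ on $W(H)$, and $d_{\langle X\rangle}(h)\leq d_H(h)\leq2r$.
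\end{proof}

For a finitely generated $H\leq G$, let $J(H)$ be the smallest $H$-invariant ideal of $\LL(H)$ modulo which all elements of $H$ act unipotently.

\begin{lemma}\label{l-J}
The dimensions of the ideals $J(H)$ are bounded. In the procyclic case they are at most $1$.
\end{lemma}

\begin{proof}
For $h\in H$ we have $[\LL_0(h),\LL_1(h)]\subseteq\LL_1(h)$. It follows that $I(h)=\LL_1(h)+[\LL_1(h),\LL_1(h)]$ is an ideal, of dimension at most $R+R^2$.

Suppose that no ratio of distinct eigenvalues of $\Ad h$ is a root of unity. Then $\Ad h$ is a polynomial in $\Ad h^{p^k}$, which equals $\exp(\ad\log h^{p^k})$ for large $k$. So such an $h$ preserves every ideal.

By Lemma~\ref{l-lin}(b), the nontrivial composition factors of $\LL(H)$ have total dimension at most $2R$. Choose an $H$-invariant lattice in their sum. The elements acting trivially on this lattice modulo $p^2$ form a subgroup of index at most $t=p^{8R^2}$. Their eigenvalues are congruent to $1$ modulo $p^2$, so they preserve every ideal. Hence $I(h)$ has at most $t$ conjugates under $H$.

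Starting from the zero ideal, add all conjugates of $I(h)$ as long as some $h$ is not unipotent modulo the ideal already constructed. Each step absorbs a nontrivial composition factor, so there are at most $2R$ steps. Thus $\dim J(H)\leq2Rt(R+R^2)$.

In the procyclic case the only possible eigenvalues of $\Ad h$ are $1$ and $\chi(h)=\det\Ad h$. The only roots of unity in the pro-$p$ group $\chi(H)\leq\Z_p^\times$ are $\pm1$. So $h$ preserves every ideal unless $\chi(h)=-1$. If $\chi=1$, then $J(H)=0$. Otherwise choose $g$ with $\chi(g)\neq1$, and with $\chi(g)=-1$ if possible. Then the one-dimensional ideal $I(g)=\LL_1(g)$ is $H$-invariant. Every element of $H$ has determinant $1$ on $I(g)$ or on $\LL(H)/I(g)$. A group is not a union of two proper subgroups, so the latter holds for all elements. Therefore $J(H)=I(g)$.
\end{proof}

\begin{proposition}\label{p-prop}
The pro-$p$ group $G$ has a normal subgroup $N$ of finite rank such that $G/N$ is locally nilpotent. In the procyclic case $N$ can be chosen procyclic.
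\end{proposition}

\begin{proof}
Choose $H$ with $\dim J(H)$ maximal. If $H_1\geq H$ is finitely generated, then $J(H)\subseteq J(H_1)$, so these ideals coincide. Choose $T\leq H$ with $\LL(T)=J(H)$, taking $T$ procyclic in the procyclic case. For $x\in G$, the choice $H_1=\langle H,x\rangle$ shows that $T^x$ is commensurable with $T$.

We now use a Baire argument, as was done for procyclic subgroups in \cite{AS}. The group $G$ is covered by the countably many closed sets $\{x\mid T_1^x=T_2\}$, where $T_1,T_2$ are open in $T$. Each non-empty set of this kind is a coset of $N_G(T_1)$. So some $T_1$ has an open normalizer. The intersection $N$ of its finitely many conjugates is normal in $G$ and open in $T$.

For a finitely generated $H_1\geq H$, the group $\bar H=H_1/N$ acts unipotently on $\LL(\bar H)=\LL(H_1)/J(H_1)$. Any pro-$p$ group $\bar H$ of finite rank acting unipotently on its Lie algebra is nilpotent. This is clear in dimension $0$. Otherwise Kolchin's theorem gives a nonzero fixed vector, and hence a central element $z$ of infinite order, and induction on the dimension applies to $\bar H/\langle z\rangle$.
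\end{proof}

\section{Pronilpotent groups}\label{s-nil}

To combine infinitely many primes we need bounds independent of $p$. They come from Zelmanov's theorem \cite{Z88} that a Lie algebra of characteristic $0$ with an Engel identity is nilpotent.

\begin{lemma}\label{l-id}
For every $k$ there are positive integers $c,l,q$ and an equality
$$
q\,y_1\cdots y_c=\sum_{i=1}^la_ix_i^kb_i
$$
in the free associative ring on $y_1,\dots,y_c$, in which the $x_i$ are Lie elements.
\end{lemma}

\begin{proof}
Let $A$ be the quotient of $\Q\langle y_1,y_2,\dots\rangle$ by the ideal generated by the $k$th powers of Lie elements. The Lie subalgebra $L$ generated by the $y_i$ is $(2k-1)$-Engel. Its semidirect sum with the right module $A$ is $(3k-1)$-Engel, and hence nilpotent. So $1\cdot y_1\cdots y_c=0$ in $A$ for some $c$. Set the remaining variables equal to zero and clear denominators.
\end{proof}

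\begin{proposition}\label{p-large}
For all $n,r$ there are $p_0,j,R$ with the following property. If $p>p_0$ and $P$ is a finite $p$-group with $\rk E_n(g)\leq r$ for all $g\in P$, then $\rk\g_j(P)\leq R$. For $r=1$ one can take $R=1$.
\end{proposition}

\begin{proof}
Throughout, $p$ is sufficiently large in terms of $n$ and $r$. Let $\Lambda$ be the Lie ring associated with $P/\g_p(P)$ by the Lazard correspondence \cite[Ch.~10]{Kh}. Ranks in $\Lambda$ are ranks of additive groups.

A group of exponent $p$ and rank at most $r$ has order at most $p^{r'}$, where $r'=r(r+1)/2$, as one sees from a maximal abelian normal subgroup. So the subring corresponding to $E_n(g)$ has rank at most $r'$. It contains the group commutators $[\lambda x,{}_ng]$ for all integers $\lambda$. These are polynomials in $\lambda$ of degree less than $p$, with linear coefficient $x(e^{\ad g}-1)^n$. By Vandermonde's argument this coefficient lies in the subring. Since $e^{\ad g}-1$ is $\ad g$ times an invertible operator commuting with it,
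$$
\rk\Lambda(\ad g)^n\leq r'\qquad\text{for all }g\in\Lambda.
$$
For any ideal $A$, it follows that $(\ad g)^{n+r'}$ annihilates $A/pA$. Apply Lemma~\ref{l-id} with $k=n+r'$. For all $y_i\in\Lambda$ and all ideals $A$ we obtain
\begin{equation}\label{e-two}
\rk\,(\Lambda\ad y_1\cdots\ad y_c)\leq lr',\qquad A\ad y_1\cdots\ad y_c\subseteq pA.
\end{equation}

Let $c\leq j<p-c$. The second relation gives $\g_{j+c}(P)\leq\g_j(P)^p\g_p(P)$, whence $\g_{j+c}(P)\leq\g_j(P)^p$. Thus $\g_j(P)$ is powerful, and $\g_j(P)^p$ contains $\g_p(P)$. The rank of a powerful $p$-group is its minimal number of generators \cite[Theorem~2.9]{DDMS}. Therefore $\rk\g_j(P)=\rk\g_j(\Lambda)$, and it is enough to work in $\Lambda$.

Put $L_i=\g_i(\Lambda)/(p\g_i(\Lambda)+\g_{i+1}(\Lambda))$ and $s=2^clr'$. If $w$ is a left-normed commutator of weight at least $c$, then $\ad w$ is a signed sum of $2^{c-1}$ products of $c$ adjoint operators. So $\rk[w,\Lambda]\leq s$ by \eqref{e-two}. Consider the map
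$$
\beta(\mathbf x,\mathbf y)=[x_1,\dots,x_c,y_1,\dots,y_c]\in L_{2c},\qquad \mathbf x,\mathbf y\in L_1^c,
$$
whose values span $L_{2c}$. For fixed $\mathbf y$ they span a space of dimension at most $s$, by \eqref{e-two}. For fixed $\mathbf x$ they span a space of dimension at most $s^c$, by the bound for $[w,\Lambda]$ applied $c$ times.

Let $d\leq s^c$ be the largest dimension of the latter spaces. Choose $\mathbf y_1,\dots,\mathbf y_d$ such that the vectors $\beta(\mathbf x,\mathbf y_i)$ are independent for some $\mathbf x$. A suitable $d\times d$ minor of these vectors is a nonzero polynomial $\delta(\mathbf x)$ of degree at most $cd$. Let $W$ be the span of all $\beta(\mathbf x,\mathbf y_i)$ as $\mathbf x$ varies, so that $\dim W\leq sd$. By the maximality of $d$, we have $\beta(\mathbf x,\mathbf y)\in W$ whenever $\delta(\mathbf x)\neq0$. Thus, for each $\mathbf y$, the polynomial $\delta(\mathbf x)\beta(\mathbf x,\mathbf y)$ vanishes modulo $W$ at every point. Its degree is less than $p$, so it is the zero polynomial modulo $W$. Hence $L_{2c}=W$.

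Also $\dim L_{i+1}\leq s\dim L_i$ for $i\geq c$. Since $\g_{3c}(\Lambda)\subseteq p\g_{2c}(\Lambda)$, the rank of $\g_{2c}(\Lambda)$ is at most $\dim L_{2c}+\dots+\dim L_{3c-1}$, which is bounded in terms of $n,r$.

Now let $r=1$. Fix $g\in\Lambda$, and write $D=\ad g$, $\Lambda D^n=\Z v$ and $vD=\lambda v$ with $\lambda\in\Z$. For $z\in\Lambda$ we have $[v,z](D-\lambda)^n=[v,zD^n]=0$. The ideal of $\Z[t]$ generated by $t^n$ and $(t-\lambda)^n$ contains $\lambda^{2n}$, so $\lambda^{2n}[v,z]\in\Z v$. By \eqref{e-two}, the ideal $A$ generated by $v$ is spanned by the commutators $[v,z_1,\dots,z_i]$ with $i<c$. Hence $\lambda^{2nc}A\subseteq\Z v$ is a cyclic ideal. All its additive subgroups are ideals. In particular, $C_g=\Lambda(\ad g)^\nu$ is a cyclic ideal for $\nu=n+2nc$.

Let $g,h\in\Lambda$. They act on $C_g$ as integers $\lambda,\lambda'$. For all $t\in\{1,\dots,p-1\}$ with at most one exception, $\lambda+t\lambda'$ divides $\lambda$ in $\Z_p$, and then
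$$
C_{g+th}\supseteq(\lambda+t\lambda')^\nu C_g\supseteq\lambda^\nu C_g=\Lambda(\ad g)^{2\nu}.
$$
In the same way $C_{g+th}\supseteq\Lambda(\ad h)^{2\nu}$ with at most one exception. So any two of the ideals $\Lambda(\ad g)^{2\nu}$ lie in a common cyclic $p$-group, and these ideals form a chain. The largest one is a cyclic ideal with $2\nu$-Engel quotient. By Lemma~\ref{l-id} it contains $\g_j(\Lambda)$ for some $j\geq c$ depending only on $n$.
\end{proof}

\begin{proposition}\label{p-pronil}
Theorems~\ref{t-rank} and \ref{t-cyc} hold for pronilpotent groups.
\end{proposition}

\begin{proof}
Write $G=\prod_pP_p$, where the $P_p$ are the Sylow subgroups. Put $r_n=n$ in general, and $r_n=1$ in the procyclic case. We claim that for some $n$ and all but finitely many $p$, we have $\rk E_n(g)\leq r_n$ for all $g\in P_p$.

Otherwise there are distinct primes $p_n$ and elements $g_n\in P_{p_n}$ with $\rk E_n(g_n)>r_n$. Put $g=\prod_ng_n$. For all large $n$ we can choose $x_n\in P_{p_n}$ with $[x_n,{}_ng_n]\notin S(g)$. Let $x$ be the product of these $x_n$. The subgroup $S(g)$ is the product of its Sylow subgroups, so $[x,{}_ng]\notin S(g)$ for all large $n$. This contradicts Hypothesis~\ref{hyp}.

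For all but finitely many $p$, Proposition~\ref{p-large} now applies to the finite quotients of $P_p$, with the same $j$ and $R$. For these primes put $N_p=\g_j(P_p)$. For the others take $N_p$ from Proposition~\ref{p-prop}. Then $N=\prod_pN_p$ has finite rank, and is procyclic in the procyclic case. The quotient $G/N$ is the direct product of a nilpotent group and finitely many locally nilpotent groups.
\end{proof}

\section{Profinite and compact groups}\label{s-gen}

\begin{proposition}\label{p-res}
If a profinite group $G$ satisfies Hypothesis~\ref{hyp}, then $\g_\infty(G)$ has finite rank.
\end{proposition}

\begin{proof}
Let $X_r$ be the set of $g\in G$ such that $\rk E(\bar g)\leq r$ in every finite quotient $\bar G$. The sets $X_r$ are closed and cover $G$, so one of them contains a coset $aU$ of an open normal subgroup. Increasing $r$, we may assume that $X_r$ also contains a transversal of $U$. Then $G=X_rX_r$. By Lemma~\ref{l-E}(c), the ranks of all the $E(\bar g)$ have a common bound. By the main theorem of \cite{KSr}, the rank of $\g_\infty(\bar G)$ is bounded in terms of this bound alone.
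\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-prof}]
The descending chain $E_n(g)$ stabilizes at the finite group $E(g)$, whose image in a finite quotient is $E(\bar g)$. The preceding Baire argument, with orders in place of ranks and with Lemma~\ref{l-E}(b), shows that the orders $|E(g)|$ are bounded. By Theorem~\ref{t-fin}, either $\g_\infty(G)=1$ or $|\g_\infty(G)|\leq m^2/3$. All the $E(g)$ lie in $\g_\infty(G)$. So $G/\g_\infty(G)$ is an Engel group, and is locally nilpotent by \cite{WZ}.
\end{proof}

\begin{lemma}\label{l-ab}
Let $A$ be an abelian normal subgroup of a compact group satisfying Hypothesis~\ref{hyp}. For each element $g$ there is $n$ such that $[A,{}_ng]\leq S(g)$.
\end{lemma}

\begin{proof}
The subgroups $\{a\in A\mid[a,{}_ng]\in S(g)\}$ form an ascending chain with union $A$. By Baire's theorem one of them has finite index, so the chain reaches $A$.
\end{proof}

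\begin{proof}[Proof of Theorem~\ref{t-rank}]
Finite rank is preserved by extensions, so we may factor out normal subgroups of finite rank. For profinite groups the theorem therefore follows from Propositions~\ref{p-res} and \ref{p-pronil}.

In general, let $G_0$ be the identity component; for the structure theory we refer to \cite[Ch.~9]{HM}. The group $G_0/Z(G_0)$ is a Cartesian product of compact simple Lie groups. Each factor contains $A_4$ or $SL_2(3)$. Proposition~\ref{p-res}, applied to the product of these finite subgroups, shows that there are only finitely many factors. Hence $G_0'$ is a compact Lie group.

A compact Lie group has finite rank. Indeed, each of its subgroups is the product of a connected group, which is $2$-generated, and a finite group, whose number of generators is bounded by Jordan's theorem. We may thus assume that $A=G_0$ is abelian.

Let $\hat A$ be the torsion-free discrete dual of $A$. Its elements have open stabilizers in $G$. So $W=\hat A\otimes\Q$ is a direct sum of finite-dimensional irreducible modules $W_i$, on each of which $G$ acts through a finite quotient. By Lemma~\ref{l-ab}, some $[A,{}_ng]$ has finite rank. It has finite dimension, since a $k$-dimensional torus has rank at least $k$. This dimension is the rank of $(g-1)^n$ on $W$, which equals the rank of $g-1$. So every $g$ acts nontrivially on only finitely many $W_i$. The kernel of a nontrivial $W_i$ has measure at most $1/2$. By Fatou's lemma, only finitely many $W_i$ are nontrivial.

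Consequently the dual $\hat A/C_{\hat A}(G)$ of $[A,G]$ embeds in $\Q^k$ for some $k$. The dual of any subgroup of $[A,G]$ is then a section of $\Q^k$, and so embeds abstractly in $(\mathbb R/\Z)^k$. This means that the subgroup is $k$-generated. Thus $[A,G]$ has finite rank, and we may assume that $A$ is central.

By Lee's supplement theorem \cite[Theorem~9.41]{HM}, $G=AD$ for a profinite subgroup $D$. Choose $N\lhd D$ of finite rank with $D/N$ locally nilpotent. Then $N\lhd G$ and $G/N$ is locally nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-cyc}]
In every finite quotient of $G$ the nilpotent residual is cyclic \cite[Theorem~1.2]{AS}. So $K=\g_\infty(G)$ is procyclic. By Proposition~\ref{p-pronil} there is a normal subgroup $M\geq K$ with $M/K$ procyclic and $G/M$ locally nilpotent. Replacing $M$ by $M\cap G'$, we may assume that $M\leq G'$. Since $G'$ centralizes $K$, the group $M$ is abelian. Let $\pi$ be the set of primes dividing the order of $K$. Then $N=K\times M_{\pi'}$ is a normal procyclic subgroup, and
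$$
M/N=\prod_{p\in\pi}B_p,\qquad B_p=M_p/K_p,
$$
where subscripts on $M$ and $K$ denote Sylow and Hall subgroups. It suffices to show that every $x\in G$ acts nilpotently on $M/N$. Then $G/N$ is an Engel group and \cite{WZ} applies.

Suppose that $x$ does not. For every $i$ choose $p=p_i\in\pi$ with $[B_p,{}_ix]\neq1$. Let $X_i$ be the set of elements $y$ that act nontrivially on $K_p/K_p^p$ and satisfy $[B_p,y]\geq[B_p,x]$. Since $K=[K,G]$, the first condition fails only on a proper subgroup; in particular, $p$ is odd. The second fails only on the proper subgroup $\{y\mid[B_p,y]\leq[B_p,x]^p\}$. The index of this subgroup is a power of $p$, because $G/K$ is pronilpotent. Hence $\mu(X_i)\geq1-\frac12-\frac13$, and by Fatou's lemma some $y$ lies in infinitely many $X_i$.

By Lemma~\ref{l-ab}, $[M,{}_ny]$ is procyclic for some $n$. Take $i\geq n$ with $y\in X_i$, and let $p=p_i$. The procyclic pro-$p$ group $T=[M_p,{}_ny]$ contains $K_p$, and $T/K_p\geq[B_p,{}_nx]\neq1$. The element $y$ acts on $T$ as multiplication by some $\lambda\in\Z_p$. Its action on $K_p$ gives $\lambda\not\equiv1\pmod p$, while its action on $T/K_p$ gives $\lambda\equiv1\pmod p$. This contradiction completes the proof.
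\end{proof}

\end{document}
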